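\documentclass[a4paper,11pt,centertags]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\me}{{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\bdd}{\mathcal{B}}

\begin{document}

\title[Variation of discrete spectra: a short proof]{A short proof of Hansmann's
theorem on the variation of discrete spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a bounded selfadjoint operator and let $B-A$ belong to the Schatten
class $\mathcal{S}_p$, $p>1$. A theorem of Hansmann bounds the $\ell^p$-norm of
the distances from the discrete eigenvalues of $B$ to $\sigma(A)$ in terms of
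$\|B-A\|_p$. We give a short proof of this theorem, explicit constants included,
which does not use Macaev's theorem on Volterra operators. For $p\geq 2$ the proof
is a comparison of matrix entries, and it lowers the constant to $\sqrt2$. For
$1<p<2$ its main step is the Poisson inequality for one subharmonic function.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a bounded selfadjoint operator on a complex Hilbert space $\hil$ and
let $B=A+K$ with $K$ compact. Outside the essential spectrum of $A$, the spectrum
of $B$ consists of isolated eigenvalues of finite algebraic multiplicity, which
need not be real. We write $\sigma_d(B)$ for the set of all such \emph{discrete}
eigenvalues, and in sums we repeat each of them according to its algebraic
multiplicity.

Hansmann \cite{H13} proved that if $K$ lies in the Schatten class
$\mathcal{S}_p(\hil)$ for some $p>1$, then
\begin{equation}\label{eq:intro}
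 \sum_{\lambda\in\sigma_d(B)}\dist(\lambda,\sigma(A))^p\leq C_p\|K\|_p^p .
\end{equation}
Here $\|K\|_p$ is the $\ell^p$-norm of the singular values of $K$. His main
theorem is more precise. It weights the real and imaginary parts of the
eigenvalues separately, and its constants are explicit and, for $p=2$, sharp. In
this note we give a simpler proof of that theorem, which is restated in full as
Corollary \ref{cor:H} below.

Let us recall the earlier work. For selfadjoint $B$, estimate (\ref{eq:intro})
holds with $C_p=1$, by Lidskii's theorem in the case of matrices and by Kato's
theorem \cite{Kato87} in general. For arbitrary matrices $B$, Kahan \cite{Kahan}
settled the case $p=2$ by putting $B$ in triangular form. Gil' \cite{Gil10}
treated the real parts for other exponents, controlling the strictly triangular
part by Macaev's theorem \cite{Macaev}: $\|\Re T\|_p\leq b_p\|\Im T\|_p$ for
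compact quasinilpotent $T$. The proof in \cite{H13} carries this idea over to
operators. It combines the theorems of Kato and Macaev with norm inequalities for
block operators, an interpolation bound for the off-diagonal part of a matrix and
a Clarkson--McCarthy inequality. A later bound for the real parts, in terms of
Kato's extended enumerations, is given in \cite{Gil24}.

We keep the triangular form of Kahan and Gil', but use it differently. First, the
theorem reduces to matrices in a few lines, so block operators and essential
spectra play no role. Next, if $v_1,\dots,v_n$ is a Schur basis of $B$, then each
single eigenvalue satisfies
\[
 \dist(\Re\lambda_k,\sigma(A))^2+2|\Im\lambda_k|^2\leq\|Kv_k\|^2+\|K^*v_k\|^2 .
\]
The sum of these inequalities over $k$ is Kahan's estimate. Raising them to the
power $p/2$ \emph{before} summing proves the theorem for all $p\geq2$, and gives
$C_p=2^{p/2}$. By comparison, $C_p^{1/p}$ grows at least linearly with $p$ in
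\cite{H13}. Schur vectors were already treated one at a time in \cite{H11}, where
the distance is taken to the numerical range of $A$.

For $1<p<2$ we do need an inequality of Macaev's type. We prove it directly, with
the diagonal included (Lemma \ref{lem:key}), by summing a subharmonic function
over the eigenvalues of a pencil $X+\tau Y$. This function is the one from
Pichorides' proof \cite{Pich} of the M.~Riesz theorem. The closest work known to
us is that of Long \cite{Long}, who found the sharp inequalities of this kind,
eigenvalue terms included, by combining Jensen's formula for a matrix pencil with
Hein\"avaara's tracial joint spectral measure. Thus what we offer in Lemma
\ref{lem:key} is the short proof rather than the inequality. Apart from standard
facts on eigenvalues and subharmonic functions, this range of $p$ requires only
Lidskii's inequality for Hermitian matrices and the Clarkson--McCarthy inequality.

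\section{The main result}

For $T\in\bdd(\hil)$ put $\Re T=(T+T^*)/2$ and $\Im T=(T-T^*)/(2i)$. Let
$q=p/(p-1)$ be the conjugate exponent of $p$, and for $1<p<2$ set
\[
 \kappa=-\cos(p\pi/2)\in(0,1),\qquad G_p=\bigl(1+\kappa^{-q/p}\bigr)^{p-1}.
\]

\begin{thm}\label{thm:main}
Let $A,B\in\bdd(\hil)$ with $A=A^*$ and $K=B-A\in\mathcal{S}_p(\hil)$, and write
$\delta(\lambda)=\dist(\Re\lambda,\sigma(A))$. If $p\geq2$, then
\begin{equation}\label{eq:large}
 \sum_{\lambda\in\sigma_d(B)}\bigl(\delta(\lambda)^2+2|\Im\lambda|^2\bigr)^{p/2}
 \leq 2^{p/2}\|K\|_p^p .
\end{equation}
If $1<p<2$, then
\begin{equation}\label{eq:small}
 \sum_{\lambda\in\sigma_d(B)}\bigl(G_p^{-1}\delta(\lambda)^p+|\Im\lambda|^p\bigr)
 \leq (1+4\me)^{2-p}\|K\|_p^p .
\end{equation}
\end{thm}

Since $\dist(\lambda,\sigma(A))^2=\delta(\lambda)^2+|\Im\lambda|^2$, we obtain
(\ref{eq:intro}) with $C_p=2^{p/2}$ for $p\geq2$ and with
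$C_p=(1+4\me)^{2-p}G_p$ for $1<p<2$. We also recover all three estimates of
\cite[Theorem 1]{H13}.

\begin{cor}\label{cor:H}
Let $b_p$ be any number with $b_p\geq\cot\bigl(\pi/(2\max\{p,q\})\bigr)$ and put
$\Gamma_p=(1+b_p^q)^{p-1}$. Under the assumptions of Theorem \ref{thm:main}, with
sums over $\lambda\in\sigma_d(B)$,
\begin{align*}
 \sum\bigl(\delta(\lambda)^2+2|\Im\lambda|^2\bigr)
   &\leq 2\|K\|_2^2 && (p=2),\\
 \sum\bigl(\delta(\lambda)^p+2^{p-2}\Gamma_p|\Im\lambda|^p\bigr)
   &\leq 4^{p-2}\Gamma_p\|K\|_p^p && (p>2),\\
 \sum\bigl(\delta(\lambda)^p+\Gamma_p|\Im\lambda|^p\bigr)
   &\leq 12^{2-p}\Gamma_p\|K\|_p^p && (1<p<2).
\end{align*}
\end{cor}

\begin{proof}
The case $p=2$ is (\ref{eq:large}). For $p>2$, estimate (\ref{eq:large}) implies
\[
 \sum\bigl(2^{-p/2}\delta(\lambda)^p+|\Im\lambda|^p\bigr)\leq\|K\|_p^p .
\]
Multiply this by $2^{p-2}\Gamma_p$, which is at least $2^{p/2}$ because
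$b_p\geq1$.

For $1<p<2$ we have $1+4\me<12$, so it suffices to check that $\Gamma_p\geq G_p$.
Put $\theta=\pi/(2q)$. Then $p\theta<\pi/2$ and $\sin(p\theta)=\kappa$. As
$t\cot t$ decreases on $(0,\pi/2]$, the quotient $\sin(t/p)/\sin t$ increases
there. Comparing $t=p\theta$ with $t=\pi/2$ gives
$\kappa^{-1}\sin\theta\leq\sin(\pi/(2p))=\cos\theta$. Hence
$b_p\geq\cot\theta\geq\kappa^{-1}\geq\kappa^{-1/p}$, as required.
\end{proof}

\begin{rem}
In \cite{H13} the number $b_p$ is the constant in Macaev's theorem. It satisfies
the lower bound assumed above; see \cite[Section III.6]{GK}, or properties (ii)
and (iv) in \cite[Section 2]{H13}. So Corollary \ref{cor:H} covers every
admissible value of that constant, including the best one.
\end{rem}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The case $p\geq2$
uses only the first lemma of the next section.

\section{Two preparatory lemmas}

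We begin with the passage to finite dimensions. The construction is familiar from
the proof of the Weyl--von Neumann theorem.

\begin{lemma}\label{lem:red}
If Theorem \ref{thm:main} holds whenever $\dim\hil<\infty$, then it holds in
general.
\end{lemma}

\begin{proof}
Fix a finite nonempty set $\Lambda\subset\sigma_d(B)$ and $\eta>0$. The range $E$
of the Riesz projection of $\Lambda$ is finite-dimensional and $B$-invariant, and
the eigenvalues of $B|_E$ are the points of $\Lambda$ with their algebraic
multiplicities. Let $P$ be the orthogonal projection onto $E$.

Choose a Borel function $f:\sigma(A)\to\sigma(A)$ with finitely many values and
$|f(t)-t|\leq\eta$, and put
\[
 A'=f(A),\qquad B'=BP+A'(I-P).
\]
Let $F$ be the sum of the images of $E$ under the finitely many eigenprojections
of $A'$. This space is finite-dimensional, contains $E$ and is invariant under
$A'$, hence also under $B'$. We have $\sigma(A'|_F)\subset\sigma(A)$ and
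$B'|_E=B|_E$. Moreover $B'-A'=KP+(A-A')P$, so
\[
 \bigl\|B'|_F-A'|_F\bigr\|_p\leq\|K\|_p+\eta(\dim E)^{1/p}.
\]
Apply the theorem to $A'|_F$ and $B'|_F$, and keep only the terms coming from
$B|_E$. Replacing $\sigma(A'|_F)$ by the larger set $\sigma(A)$ cannot increase
these terms. Now let $\eta\to0$ and take the supremum over $\Lambda$.
\end{proof}

For the rest of this section let $1<p<2$ and $\eps=2-p$, so that
$\kappa=\cos(\eps\pi/2)$. We recall two classical matrix inequalities.

The first is a weak form of Lidskii's inequality \cite[Section III.4]{Bhatia}. If
$S$ and $T$ are Hermitian and $T$ has the eigenvalues $t_1,\dots,t_n$, then
\begin{equation}\label{eq:lid}
 \sum_k\dist(t_k,\sigma(S))^p\leq\|T-S\|_p^p .
\end{equation}
Indeed, along the segment from $S$ to $T$ the eigenvalues can be parametrized
smoothly, and their derivatives are the diagonal entries of $T-S$ in an
orthonormal eigenbasis \cite[Section II.6]{KatoBook}. So the vector of eigenvalues
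moves with $\ell^p$-speed at most $\|T-S\|_p$.

The second is the Clarkson--McCarthy inequality (\cite{McC}, see also
\cite[Section 5]{FK}), which interpolates between the triangle inequality and the
parallelogram law. For arbitrary matrices $S$ and $T$ it reads
\[
 \bigl(\|S\|_p^q+\|T\|_p^q\bigr)^{p-1}
 \leq\tfrac12\bigl(\|S+T\|_p^p+\|S-T\|_p^p\bigr).
\]
Together with H\"older's inequality for the exponents $1/\eps$ and $1/(p-1)$, it
gives
\begin{equation}\label{eq:cm}
 \|S\|_p^p+c^{\eps}\|T\|_p^p
 \leq\frac{(1+c)^\eps}{2}\bigl(\|S+T\|_p^p+\|S-T\|_p^p\bigr),\qquad c>0.
\end{equation}

\begin{lemma}\label{lem:key}
Let $X$ and $Y$ be Hermitian matrices such that $X+iY$ has purely imaginary
eigenvalues $iy_1,\dots,iy_n$. Then
\[
 \kappa\|X\|_p^p+\sum_k|y_k|^p\leq(4\me)^{\eps}\|Y\|_p^p .
\]
\end{lemma}

\begin{proof}
Using the principal branch, define $\phi(x+iy)=\Re(|y|+ix)^p$. For real $t$ we
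have
\[
 \phi(t)=-\kappa|t|^p,\qquad \phi(it)=|t|^p,\qquad \phi(tz)=|t|^p\phi(z).
\]
The function $\phi$ is continuous, even in $y$, and harmonic off $\mr$, where
$|\nabla\phi(z)|=p|z|^{p-1}$. It is subharmonic on $\mc$, since
$\partial_y\phi(x+i0)=p|x|^{p-1}\cos((p-1)\pi/2)\geq0$.

Let $z_1(\tau),\dots,z_n(\tau)$ be the eigenvalues of $X+\tau Y$, let
$\mu_1,\dots,\mu_n$ be those of $Y$, and consider
\[
 u(\tau)=\sum_k\phi(z_k(\tau))-\sum_k\phi(\tau\mu_k)
        =\sum_k\phi(z_k(\tau))-\|Y\|_p^p\,\phi(\tau).
\]
This function is continuous on $\mc$. Outside a finite set the $z_k$ can locally
be chosen holomorphic \cite[Section II.1]{KatoBook}, and finite sets are removable
for continuous subharmonic functions. As $\phi(\tau)$ is harmonic for
$\Im\tau>0$, it follows that $u$ is subharmonic there. By Gershgorin's theorem in
an eigenbasis of $Y$, the eigenvalues can be numbered so that
$z_k(\tau)-\tau\mu_k$ is bounded in $\tau$. Hence
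$|u(\tau)|\leq C(1+|\tau|)^{p-1}$.

Because $p-1<1$, this growth bound yields the Poisson inequality
\[
 u(i)\leq\int_\mr u\,d\omega,\qquad d\omega(s)=\frac{ds}{\pi(1+s^2)} .
\]
(Apply the maximum principle on half-disks of radius $r\to\infty$. Seen from $i$,
the arc has harmonic measure $O(1/r)$, while the harmonic measure on the diameter
increases to $\omega$.) The matrix $X+sY$ is Hermitian for real $s$, so this
inequality says that
\begin{equation}\label{eq:poisson}
 \sum_k|y_k|^p+\kappa\int_\mr\bigl(\|X+sY\|_p^p-|s|^p\|Y\|_p^p\bigr)\,d\omega(s)
 \leq\|Y\|_p^p .
\end{equation}

Only the even part of the integrand contributes. For $s\neq0$, use (\ref{eq:cm})
with $S=X$, $T=sY$, $c=s^2$, and then the bound
$(1+s^{-2})^{-\eps}\geq1-\eps s^{-2}$. This gives
\[
 \tfrac12\bigl(\|X+sY\|_p^p+\|X-sY\|_p^p\bigr)-|s|^p\|Y\|_p^p
 \geq(1+s^2)^{-\eps}\|X\|_p^p-\eps|s|^{-\eps}\|Y\|_p^p .
\]
We have the standard integrals $\int|s|^{-\eps}d\omega=1/\kappa$ and
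$\int\log(1+s^2)\,d\omega=\log4$. By Jensen's inequality, the latter implies
$\int(1+s^2)^{-\eps}d\omega\geq4^{-\eps}$. Thus (\ref{eq:poisson}) leads to
\[
 \sum_k|y_k|^p+4^{-\eps}\kappa\|X\|_p^p\leq(1+\eps)\|Y\|_p^p .
\]
Multiply by $4^\eps\geq1$ and use $1+\eps\leq\me^\eps$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:red} we may assume that $\dim\hil=n<\infty$. Choose an
orthonormal basis $v_1,\dots,v_n$ in which $B$ is upper triangular, with diagonal
entries $\lambda_k=x_k+iy_k$. All matrix entries below refer to this basis.

\subsection*{The case $p\geq2$}
For $j>k$ we have $B_{jk}=0$, that is, $A_{jk}=-K_{jk}$. Since $A$ is Hermitian,
it follows that $|A_{jk}|=|K_{kj}|$ for $j<k$. On the diagonal,
$|K_{kk}|^2=(A_{kk}-x_k)^2+y_k^2$. The spectral theorem gives
$\delta(\lambda_k)\leq\|(A-x_k)v_k\|$, and therefore
\begin{align*}
 \delta(\lambda_k)^2+2y_k^2
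 &\leq(A_{kk}-x_k)^2+2y_k^2+\sum_{j>k}|K_{jk}|^2+\sum_{j<k}|K_{kj}|^2\\
 &\leq\|Kv_k\|^2+\|K^*v_k\|^2 .
\end{align*}
By convexity of $t^{p/2}$ we have
$\|Kv_k\|^p=\langle|K|^2v_k,v_k\rangle^{p/2}\leq\langle|K|^pv_k,v_k\rangle$, and
likewise for $K^*$. Using convexity once more, we arrive at
\[
 \sum_k\bigl(\delta(\lambda_k)^2+2y_k^2\bigr)^{p/2}
 \leq2^{p/2-1}\sum_k\bigl(\|Kv_k\|^p+\|K^*v_k\|^p\bigr)\leq2^{p/2}\|K\|_p^p ,
\]
which is (\ref{eq:large}).

\subsection*{The case $1<p<2$}
Let $R=\operatorname{diag}(x_1,\dots,x_n)$ and write $B-R=X+iY$ with $X$ and $Y$
Hermitian. This matrix has the eigenvalues $iy_k$, and
\[
 Y=\Im K,\qquad R-A=\Re K-X .
\]
From (\ref{eq:lid}), the triangle inequality and H\"older's inequality we get
\[
 \sum_k\delta(\lambda_k)^p\leq\bigl(\|\Re K\|_p+\|X\|_p\bigr)^p
 \leq G_p\bigl(\|\Re K\|_p^p+\kappa\|X\|_p^p\bigr).
\]
Now apply Lemma \ref{lem:key}, followed by (\ref{eq:cm}) with $S=\Re K$,
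$T=i\Im K$ and $c=4\me$:
\begin{align*}
 \sum_k\bigl(G_p^{-1}\delta(\lambda_k)^p+|y_k|^p\bigr)
 &\leq\|\Re K\|_p^p+(4\me)^{2-p}\|\Im K\|_p^p\\
 &\leq(1+4\me)^{2-p}\|K\|_p^p .
\end{align*}
This is (\ref{eq:small}), and the proof is complete. \qed

\end{document}
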